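\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cl}{cl}

\title{Computing Hypervolumes in Five to Seven Dimensions\\ with Signed Rectangle-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{hypervolume problem}: given $n$ axis-parallel boxes in $\mathbb{R}^d_{\ge 0}$, all with a corner at the origin, find the volume of their union. The best known running time is $\Ot(n^{d/3})$, due to Chan (FOCS 2013).

Our first result is an $n^{3/2+o(1)}$-time algorithm for $d=5$ and an $n^{2+o(1)}$-time algorithm for $d=7$. We show that both exponents are optimal for combinatorial algorithms, under the combinatorial clique hypothesis. The algorithms write the uncovered space as an integer linear combination of nodes of a multidimensional segment-tree, and are analysed by entropy inequalities.

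Our second result is a truly sub-quadratic algorithm for $d=6$, together with a conditional lower bound of $n^{5/3-o(1)}$. Here the recursion stops early, and the remaining instances are evaluated by a sparse variant of the pattern-trees of Beniamini and Lavee.
\end{abstract}

\section{Introduction}

The \emph{hypervolume} of a finite set $P\subset\mathbb{R}^d_{\ge0}$ is the volume of $\bigcup_{p\in P}[0,p_1]\times\dots\times[0,p_d]$. For instance, the points $(1,2)$ and $(2,1)$ have hypervolume $3$. This number is a standard measure of the quality of a set of solutions to an optimisation problem with $d$ objectives \cite{ZT99}, and its computation has a large literature, surveyed in \cite{GFP21}.

Computing it is a special case of Klee's measure problem \cite{Kle77}, which asks for the volume of a union of arbitrary axis-parallel boxes. For fixed $d\ge3$, Overmars and Yap \cite{OY91} solved the general problem in time $\Oh(n^{d/2}\log n)$, and Chan \cite{Cha13} removed the logarithm. Hypervolumes can be computed faster. For $d\in\{2,3\}$ the complexity is $\Theta(n\log n)$ \cite{BFL+09}. In higher dimensions, Bringmann \cite{Bri12} obtained $\Oh(n^{(d+2)/3})$, Y{\i}ld{\i}z and Suri \cite{YS12} obtained $\Oh(n^{(d-1)/2}\log n)$, and Chan \cite{Cha13} obtained $\Ot(n^{d/3})$.\footnote{We write $\Ot(\cdot)$ to suppress factors polynomial in $\log n$.} To our knowledge, Chan's bound has not been improved.

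The known lower bounds are considerably smaller. Call an algorithm \emph{combinatorial}, informally, if it avoids fast matrix multiplication. The \emph{combinatorial clique hypothesis} asserts that for every $k\ge3$ and $\varepsilon>0$, no such algorithm detects a $k$-clique in an $N$-vertex graph in time $\Oh(N^{k-\varepsilon})$. Chan \cite{Cha10} reduced clique detection to Klee's problem, and Bringmann \cite{Bri13} reduced Klee's problem in $\mathbb{R}^k$ to hypervolume in $\mathbb{R}^{2k}$. Under the hypothesis, this gives a lower bound of $n^{\lfloor d/2\rfloor/2-o(1)}$. Bounds for unrestricted algorithms were derived from the hyperclique hypothesis \cite{Kun22,GK23}, but a recent preprint refutes that hypothesis \cite{Fis26}.

Bringmann \cite{Bri13} pointed out the gap between the upper and lower bounds. What is the true exponent? We answer this question, for combinatorial algorithms, in dimensions five and seven. In dimension six we narrow the gap from both sides.

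\subsection{Our Contribution}

All of our algorithms are deterministic and combinatorial.

\begin{thm}\label{thm:odd}
The hypervolume of $n$ points can be computed in time $n^{3/2+o(1)}$ in $\mathbb{R}^5$, and in time $n^{2+o(1)}$ in $\mathbb{R}^7$.
\end{thm}

\begin{thm}\label{thm:lower}
Let $\varepsilon>0$. Under the combinatorial clique hypothesis, no combinatorial algorithm computes hypervolumes in time $\Oh(n^{(d+1)/4-\varepsilon})$ for any odd $d\ge5$, or in time $\Oh(n^{5/3-\varepsilon})$ for $d=6$.
\end{thm}

Our decomposition has parallels in the work of Beniamini and Lavee on counting permutation patterns \cite{BL24}, which extends that of Even-Zohar and Leng \cite{EZL21}. They express a difficult count as an \emph{integer linear combination} of counts that are easy to evaluate with rectangle-trees (multidimensional segment-trees). They also cut the plane into strips, treat the interior of a rectangle by inclusion-exclusion, and inspect individually only the points in its outermost strips.

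We decompose the space left uncovered by the boxes. We cut the axes into strips, and write the set of uncovered cells as an integer linear combination of rectangle-tree nodes. An input box can enter such a node only through its outermost strips. The negative coefficients buy an additional property: within each of a few classes of nodes, \emph{every side of a node is determined by the other sides}. This limits how often an input box is copied in the recursion. The running time is then governed by a linear inequality between entropies, which we prove for $d=5$ and $d=7$.

For $d=6$ the inequality is too weak to improve on Chan's bound. However, it is tight only when at most four triples of axes matter. In that case the volume is a weighted count of order patterns on four objects, and a pattern-tree evaluates it in sub-quadratic time. This gives our second algorithm.

\begin{thm}\label{thm:six}
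There is a constant $\delta>0$ such that the hypervolume of $n$ points in $\mathbb{R}^6$ can be computed in time $n^{2-\delta+o(1)}$.
\end{thm}

The exponents are summarised below. All lower bounds are conditional, and concern combinatorial algorithms.

\begin{center}
\begin{tabular}{l|ccc}
 & $d=5$ & $d=6$ & $d=7$\\ \hline
Previous upper bound \cite{Cha13} & $5/3$ & $2$ & $7/3$\\
New upper bound & $\mathbf{3/2}$ & $\mathbf{2-\delta}$ & $\mathbf{2}$\\
New lower bound & $\mathbf{3/2}$ & $\mathbf{5/3}$ & $\mathbf{2}$\\
Previous lower bound \cite{Cha10,Bri13} & $1$ & $3/2$ & $3/2$
\end{tabular}
\end{center}

Several other ingredients are borrowed. Alternating between cutting and simplifying, and the simplification itself (Section~\ref{sec:warmup}), are due to Chan \cite{Cha13}. Splitting a relation into uniform classes and reasoning about their entropies is familiar from join algorithms \cite{Mar13,ANS17}. Our potential function is a soft maximum, as in the multiplicative weights method \cite{AHK12}. The lower bounds extend Bringmann's anti-diagonal encoding \cite{Bri13}. Related encodings have been used for dynamic problems by Dallant and Iacono \cite{DI22} and by Jin and Xu \cite{JX22}.

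\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation. Signed decompositions are constructed in Section~\ref{sec:step} and turned into an algorithm in Section~\ref{sec:rec}. Sections~\ref{sec:five} and~\ref{sec:seven} prove Theorem~\ref{thm:odd}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:six} treats $d=6$, and Section~\ref{sec:disc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orthants and Instances}

We work on a grid $[u_1]\times\dots\times[u_d]$. An \emph{orthant of type} $S\subseteq[d]$ is a set $\{x: x_i>a_i\text{ for all }i\in S\}$, with integer \emph{thresholds} $1\le a_i<u_i$. The orthant and its type are \emph{wide} if $|S|\ge3$. A threshold $a$ \emph{crosses} the interval $\{\alpha,\dots,\beta\}$ if $\alpha\le a<\beta$.

A \emph{comparison} is a condition $\varphi(z)<\psi(z')$ on two variables, where $\varphi$ and $\psi$ are monotone integer functions stored as tables. It can be solved for either variable, as $z\le\chi(z')$ or $z>\chi(z')$, with $\chi$ non-decreasing or non-increasing. Comparisons of the same one of these four kinds merge by taking a pointwise minimum or maximum. We therefore keep at most four per pair of variables. A \emph{basic function} is a product of one real weight $w(z)$ per variable and of indicators of comparisons.

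\begin{definition}
An \emph{instance} $I$ consists of a grid, a basic function $f$ on it, and a list of wide orthants. Its \emph{value} $\val(I)$ is the sum of $f(x)$ over the grid points that lie in none of the orthants. We let $n_S$ be the number of orthants of type $S$, and $M=\sum_S n_S$. The \emph{size} of $I$ is $M+\sum_i u_i$.
\end{definition}

Avoiding an orthant with $|S|=2$ is a comparison, and avoiding one with $|S|\le1$ sets some weights to zero. So orthants that are not wide can be absorbed into $f$ in near-linear time.

To compute a hypervolume, cut each axis of the bounding box at the input coordinates. Weight each piece by its length, and reverse the order of the pieces. The input boxes become orthants, and the uncovered volume is the value of an instance of size $\Oh(n)$.

The \emph{restriction} $I|Q$ to a box $Q=Q_1\times\dots\times Q_d$ is again an instance. Orthants that miss $Q$ are deleted, and the others lose the thresholds that do not cross $Q$. Thus types can only shrink. We let $k_S(Q)$ be the number of orthants of type $S$ that retain this type in $I|Q$.

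\subsection{Polymatroids}

A \emph{polymatroid} is a monotone submodular set function $h$ with $h(\emptyset)=0$. The joint entropies of a tuple of random variables form a polymatroid. We write $h(A\mid B)=h(A\cup B)-h(B)$, which can only decrease as $B$ grows, and $\cl(A)=\{i: h(i\mid A)=0\}$. Note that $h(\cl(A))=h(A)$. We omit the braces around small sets.

\subsection{Computational Model}

The dimension is constant, logarithms are to base $2$, and arithmetic operations have unit cost.\footnote{On integer inputs, bit-lengths grow by $\Oh(\log n)$ at each level of our recursion. The bounds therefore also hold on a word-RAM, for coordinates with $\Oh(\log n)$ bits.}

\subsection{Rectangle-Trees}

A \emph{dyadic interval} is a set $\{2^\ell t+1,\dots,2^\ell(t+1)\}$ with integers $\ell,t\ge0$. Its \emph{parent} is the dyadic interval of twice its length that contains it. The nodes of a rectangle-tree are the \emph{dyadic boxes}, that is, products of dyadic intervals. The \emph{shape} of a box is its tuple of side lengths. For a set $F$ of axes, $Q^F$ is obtained from $Q$ by replacing each side $Q_i$, $i\in F$, by its parent.

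\section{Signed Decompositions}

\subsection{Warmup: Eliminating Comparisons}\label{sec:warmup}

Comparisons alone are easy to handle. The following two lemmas are essentially from \cite{Cha13}, and we include their short proofs.

\begin{lemma}\label{lem:elim}
Let $f$ be a basic function of $\Oh(1)$ variables, each with at most $u$ values. Summing $f$ over one variable gives a sum of $\Oh(1)$ basic functions of the other variables. They can be found in time $\Ot(u)$.
\end{lemma}
\begin{proof}
Let $x$ be the variable. Write the comparisons involving $x$, and the ends of its range, as $x>\lambda_1,\lambda_2,\dots$ and $x\le\mu_1,\mu_2,\dots$. Each bound is constant or is a monotone function of one other variable. Split into cases according to the first largest $\lambda_a$ and the first smallest $\mu_b$, and require $\lambda_a<\mu_b$. Each case is described by comparisons and conditions on single variables. In it, the sum over $x$ equals $\Sigma(\mu_b)-\Sigma(\lambda_a)$, where $\Sigma$ is the table of prefix sums of the weight of $x$. Each of these two terms is a weight on a single variable.
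\end{proof}

\begin{lemma}[compression]\label{lem:compress}
In time near-linear in its size, an instance can be replaced by $\Oh(1)$ instances of size $\Oh(M+1)$. These have the same numbers $n_S$, and their values add up to the original value.
\end{lemma}
\begin{proof}
The thresholds cut axis $i$ into at most $M+1$ blocks. Introduce a variable $x_i'$ for the block containing $x_i$, and tie it to $x_i$ by two comparisons. Membership in the orthants depends only on $x'$. Now eliminate $x_1,\dots,x_d$ by Lemma~\ref{lem:elim}.
\end{proof}

\subsection{The Signed Step}\label{sec:step}

The next definition records everything that we shall need to know about a class of boxes.

\begin{definition}\label{def:sig}
A \emph{signature} on a set $X\subseteq[d]$ consists of a polymatroid $h$ on $X$, with total $H=h(X)$, and a \emph{gain} $g_S$ for each wide $S\subseteq X$, such that:
\begin{enumerate}
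\item For every $i\in X$ we have $h(i)\le1$ and $h(X\setminus i)=H$.
\item Each $S$ is either \emph{dead}, with $g_S=d+1$, or \emph{live}. A live $S$ has a \emph{head} $e_S\in S$ satisfying
\[ e_S\in\cl(S\setminus e_S)\qquad\text{and}\qquad g_S=1+h(S\mid e_S). \]
\end{enumerate}
\end{definition}

In both cases $g_S\ge\max(1,h(S))$.

Let $r\ge2^d$ be a power of two. Any axis can be cut into at most $r$ intervals, called \emph{strips}, so that for every type $S$, each strip is crossed by $\Oh(n_S/r)$ thresholds of orthants of type $S$. Indeed, for each type that involves this axis, sort its thresholds and cut at every $\lceil 2^d n_S/r\rceil$-th one. A threshold at which we cut crosses no strip.

\begin{lemma}[signed step]\label{lem:step}
Let $I$ be an instance of size $s\le n$, let $X\subseteq[d]$, and let $r\le n$. In time $\Ot(r^{\Oh(1)}s)$ we can find at most $(2r)^d$ boxes $Q$, and integers $c(Q)$, with
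\[ \val(I)=\sum_Q c(Q)\,\val(I|Q). \]
The boxes can be partitioned into $\log^{\Oh(1)}n$ classes. Each class has a signature on $X$ such that the class contains exactly $r^H$ boxes, and each of them satisfies
\[ k_S(Q)=\Oh(n_S\,r^{-g_S})\qquad\text{for every wide }S\subseteq X. \]
\end{lemma}
\begin{proof}
Cut the axes in $X$ into strips, and leave the other axes whole. Index the resulting cells by vectors in $[r]^X$. Let $D$ be the set of cells that are not contained in any orthant whose type is a subset of $X$. Then $D$ is closed downwards, and cells outside $D$ contribute nothing to the value.

\paragraph{The coefficients.} For a dyadic box $Q$ of cell indices, put
\[ c(Q)=\sum_{F\subseteq X}(-1)^{|F|}\,\mathbf{1}[Q^F\subseteq D]. \]
The dyadic boxes containing a given cell form a product of chains, along which this expression telescopes. Hence $\mathbf{1}_D=\sum_Q c(Q)\mathbf{1}_Q$, which gives the formula for $\val(I)$. We keep the boxes with $c(Q)\neq0$. They are contained in $D$, so there are at most $(2r)^d$ of them, and they can be found by brute force.

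\paragraph{Labelling the sides.} Let $c(Q)\ne0$ and $i\in X$. Pairing up the terms of $c(Q)$ shows that some $F_i\subseteq X\setminus i$ satisfies $Q^{F_i}\subseteq D$ and $Q^{F_i\cup i}\not\subseteq D$. Fix $F_i$ and all sides except $Q_i$. The positions on axis $i$ at which the cross-section of $Q^{F_i}$ lies in $D$ form an initial interval, and $Q_i$ is a maximal dyadic subinterval of it. An initial interval has at most one maximal dyadic subinterval of each length. So $F_i$, the shape and the other sides determine $Q_i$.

\paragraph{Labelling the orthants.} Let $S\subseteq X$ be wide. Let $D_S\subseteq[r]^S$ be the set of projected cells not contained in any orthant of type $S$; it too is closed downwards. Let $q\in D_S$ be the projection of the top corner cell of $Q$.

Consider an orthant counted by $k_S(Q)$. Let $E\subseteq S$ be the set of axes $i$ on which its threshold crosses the top strip $q_i$. On the other axes of $S$ its threshold lies below that strip. Therefore $q+\mathbf{1}_E\notin D_S$, because this cell either lies in the orthant or does not exist. Adding the unit vectors one at a time, we find $e\in E$ and $F\subseteq E\setminus e$ with
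\[ q+\mathbf{1}_F\in D_S,\qquad q+\mathbf{1}_F+\mathbf{1}_e\notin D_S. \]
Label the orthant by $(e,F)$. The label and the coordinates of $q$ other than $q_e$ determine $q_e$.

\paragraph{The classes.} Classify the boxes by their shape, by the sets $F_i$, and, for each wide $S\subseteq X$, by whether $k_S(Q)=0$. When $k_S(Q)>0$, classify also by $\lfloor\log k_S(Q)\rfloor$ and by a most frequent label among the orthants counted.

Let $Z=(Z_i)_{i\in X}$ be a uniformly random box from one class. Let $h(A)$ be the entropy of $Z_A$, divided by $\log r$. The class has $r^H$ boxes. Condition 1 of Definition~\ref{def:sig} holds, since each side takes at most $r$ values and is determined by the other sides.

Declare $S$ dead if $k_S=0$ on the class; the bound on $k_S$ is then trivial. Otherwise let $(e,F)$ be the chosen label and put $e_S=e$. We have seen that $Z_{S\setminus e}$ determines $Z_e$. It remains to bound $k_S$.

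Say that $\nu\le k_S(Q)<2\nu$ throughout the class, and fix a value of $Z_e$. Only $\Oh(n_S/r)$ orthants of type $S$ have a threshold crossing its top strip. Every value of $Z_S$ extending this value of $Z_e$ accounts for $\Omega(\nu)$ of them. No orthant is counted for two such values, as its thresholds determine $Z_S$. So there are $\Oh(n_S/(r\nu))$ such values, and $r^{h(S\mid e)}=\Oh(n_S/(r\nu))$. Equivalently, $\nu=\Oh(n_Sr^{-g_S})$.
\end{proof}

\subsection{The Recursive Algorithm}\label{sec:rec}

A \emph{weighting} $y$ assigns a non-negative number to each wide type. The \emph{load} of an axis $i$ is $\sum_{S\ni i}y_S$, and the \emph{mass} of a set $X$ is $\sum_{S\subseteq X}y_S$. We call $y$ \emph{spread} if all loads are at most $1$ and all $4$-sets have mass at most $1$. We write $y\cdot g=\sum_S y_Sg_S$.

The weighting will express which types are currently the most expensive. The following definition specifies the weightings that may arise.

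\begin{definition}
A \emph{scheme} consists of positive exponents $\theta_1,\dots,\theta_t$, with $\theta_1\ge1$, and a non-empty set $\mathcal{Y}$ of $t$-tuples of wide types. We require $\mathcal{Y}$ to be closed under enlarging any entry, and under replacing the first entry by any wide type. A tuple $(S_1,\dots,S_t)$ defines the weighting $y_S=\sum_{j:S_j=S}\theta_j$.

The scheme is \emph{sound} if $y\cdot g\ge H$ for every signature on $[d]$ and every spread convex combination $y$ of these weightings. An instance is \emph{terminal} if every tuple in $\mathcal{Y}$ has an entry $S$ with $n_S=0$.
\end{definition}

\begin{theorem}\label{thm:rec}
Fix a sound scheme, and let $\kappa=\sum_j\theta_j$. Suppose that terminal instances of size $s$ can be evaluated in time $\Ot(s^{\theta_1})$. Then every instance of size $n$ can be evaluated in time $n^{\kappa+o(1)}$.
\end{theorem}
\begin{proof}
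Assume that $n$ is large. Fix the following parameters for the whole recursion:
\[ \log r=\lceil\log^{1/3}n\rceil,\qquad p=1/\log^2r,\qquad W=(1/p)^{1/(p\min_j\theta_j)}. \]
Then $W=n^{o(1)}$, and $W^{-p\theta_j}\le p$ for all $j$. Give an instance the potential $\Phi=\Psi^{1/p}$, where
\[ \Psi=\sum_{(S_1,\dots,S_t)\in\mathcal{Y}}\ \prod_j m_{S_j}^{\,p\theta_j},\qquad m_S=W^{|S|}n_S. \]
Initially $\Phi\le n^{\kappa+o(1)}$. A terminal instance has $\Phi=0$. Any other instance has $\Phi\ge\max_S n_S^{\theta_1}\ge1$, since the first entry of a tuple is arbitrary. For such an instance, choose a random tuple with probability proportional to its term in $\Psi$. Let $y$ be its expected weighting, which has total weight $\kappa$.

\paragraph{The algorithm.} Compress the input by Lemma~\ref{lem:compress}. Evaluate terminal instances directly. On any other instance, perform the first applicable step below.\footnote{It suffices to know $y$ to within $\Oh(1/\log n)$. Applying step 1 or 2 to a load or mass of $1-\Oh(1/\log n)$ changes the estimates that follow by a constant factor.}
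\begin{enumerate}
\item If some axis has load greater than $1$, cut that axis into strips.
\item If some $4$-set $X$ has mass greater than $1$, apply Lemma~\ref{lem:step} to $X$.
\item Otherwise, apply Lemma~\ref{lem:step} to $[d]$.
\end{enumerate}
Restrict the instance to each resulting box, compress, and recurse.

\paragraph{Gains.} In every case the boxes fall into $\log^{\Oh(1)}n$ classes. We claim that each class $\mathcal{C}$ has numbers $0\le g_S\le d+1$, one for each wide type, with
\begin{equation}\label{eq:gain}
k_S(Q)=\Oh(n_Sr^{-g_S})\ \text{ for all }Q\in\mathcal{C},\qquad\text{and}\qquad r^{\,y\cdot g}\ge\max(r,|\mathcal{C}|).
\end{equation}
In step 1 there is one class, with at most $r$ boxes. Take $g_S=1$ if $S$ contains the axis, and $g_S=0$ otherwise. In step 2, use the signature, and put $g_S=0$ for $S\not\subseteq X$. A wide $S\subseteq X$ misses at most one element of $X$, so $h(S)=H$ and $g_S\ge\max(1,H)$. Since $X$ has mass greater than $1$, the claim follows. In step 3 the weighting is spread, so $y\cdot g\ge H$ by soundness. Also $y\cdot g\ge\kappa\ge1$.

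\paragraph{The potential.} Use primes for a child instance arising from $Q\in\mathcal{C}$. Its orthants of type $S$ either had type $S$ before, or had a strictly larger type. So
\[ m_S'\le\Oh(m_Sr^{-g_S})+W^{-1}\sum_{T\supsetneq S}m_T. \]
Raise this to the power $p\theta_j\le1$, using subadditivity, and multiply out each term of $\Psi'$. Consider a product that uses the second summand at least once. It is $\Oh(p)$ times the term in $\Psi$ of an enlarged tuple, and that tuple belongs to $\mathcal{Y}$. Hence
\[ \Psi'/\Psi\le(1+\Oh(p))\,\mathbb{E}\big[r^{-pG}\big]+\Oh(p), \]
where $G=\sum_j\theta_jg_{S_j}$ for the random tuple. The variable $G$ is bounded by a constant, and its mean is $y\cdot g$. As $(p\log r)^2=p$, a Taylor expansion gives $\mathbb{E}[r^{-pG}]=(1+\Oh(p))\,r^{-p\,y\cdot g}$. The last power tends to $1$, so the additive $\Oh(p)$ can be absorbed into the first factor. Taking the power $1/p$ yields
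\[ \Phi'=\Oh(\Phi\,r^{-y\cdot g}). \]

\paragraph{Running time.} By \eqref{eq:gain}, every child has potential $\Oh(\Phi/r)$, and the children together have potential $\Phi\log^{\Oh(1)}n$. The depth is therefore $\Oh(\log^{2/3}n)$, and the potentials in the whole recursion tree add up to $n^{\kappa+o(1)}$. Processing a non-terminal instance, including all of its terminal children, takes time $\Ot(r^{\Oh(1)}M^{\theta_1})\le n^{o(1)}\Phi$.
\end{proof}

For Theorem~\ref{thm:odd} we use the simplest scheme: $t=1$, $\theta_1=\kappa$, and $\mathcal{Y}$ contains every wide type. Terminal instances then have no orthants, and Lemma~\ref{lem:elim} evaluates them in near-linear time. Only soundness remains to be checked.

\subsection{The case $d=5$}\label{sec:five}

\begin{lemma}\label{lem:five}
For every signature on $[5]$ and every spread weighting of total weight $3/2$, we have $y\cdot g\ge H$.
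\end{lemma}
\begin{proof}
Put $\Delta_S=\max(0,H-g_S)$. It suffices to show that $\sum_Sy_S\Delta_S\le H/2$. If $|S|\ge4$ then $\Delta_S=0$. If $S$ is the complement of a pair $ij$, write $\Delta_{ij}$ for $\Delta_S$. Since $j$ is in the closure of the other four axes,
\begin{equation}\label{eq:pair}
\Delta_{ij}\le h(ij\mid S)=h(i\mid S).
\end{equation}
Let $\lambda=\max_S\Delta_S$, which we may assume to be positive. Rename the axes so that it is attained by the live type $123$, with head $1$. We need two inequalities:
\begin{equation}\label{eq:two}
\lambda+\Delta_{2u}+\Delta_{3v}\le H\quad\text{for }u,v\in\{1,4,5\},\qquad\text{and}\qquad 2\lambda+\Delta_{23}\le H.
\end{equation}
For the first, \eqref{eq:pair} gives $\Delta_{2u}\le h(2)$, $\Delta_{3v}\le h(3\mid2)$ and $\lambda=\Delta_{45}\le h(4\mid23)$. These bounds add up to $h(234)\le H$. For the second, $\lambda=H-1-h(23\mid1)$ by definition. Moreover $\lambda\le1$ and $\Delta_{23}\le h(23\mid1)$ by \eqref{eq:pair}.

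For $i\in\{2,3\}$ let $B_i=\lambda-\max_{u\in\{1,4,5\}}\Delta_{iu}\ge0$. Choose $b_i\in[0,B_i]$ with
\[ b_2+b_3=\min(B_2+B_3,\ \lambda-\Delta_{23}), \]
and put $b_1=b_4=b_5=0$. By \eqref{eq:two}, $b_2+b_3\ge3\lambda-H$. By construction, $\Delta_S\le\lambda-\sum_{i\notin S}b_i$ for every wide $S$. Loads are at most $1$, so the types that miss a given axis have weight at least $1/2$. Thus
\[ \sum_Sy_S\Delta_S\le\tfrac32\lambda-\tfrac12(b_2+b_3)\le H/2. \qedhere \]
\end{proof}

\subsection{The case $d=7$}\label{sec:seven}

\begin{lemma}\label{lem:seven}
For every signature on $[7]$ and every spread weighting of total weight $2$, we have $y\cdot g\ge H$.
\end{lemma}
\begin{proof}
Call two types $K,L$, possibly equal, a \emph{good pair} if $g_K+g_L\ge H$. A dead type is good with every type. For live types there are two useful criteria.
\begin{itemize}
\item[(G1)] If $|\cl(K\cup L)|\ge6$, the pair is good. Indeed, $H=h(K\cup L)\le h(K)+h(L)$.
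\item[(G2)] If $|\cl(K\cup L)|\ge5$ and $e_L\in K$, the pair is good. Indeed, one more axis gives six, so $H\le h(K\cup L)+1\le h(K)+h(L\mid e_L)+1$.
\end{itemize}

Fix $\tau>0$, and call $K$ \emph{poor} if $g_K\le H/2-\tau$. Call a type \emph{close} if it forms a good pair with no poor type. A type that is not close has gain at least $H/2+\tau$. We will prove that
\begin{equation}\label{eq:hall}
y(\text{poor})+y(\text{close})\le2.
\end{equation}
This implies $y(\{K:g_K\le H/2-\tau\})\le y(\{K:g_K\ge H/2+\tau\})$. Integrating over $\tau$ then gives $\sum_Ky_K(g_K-H/2)\ge0$, which is the lemma.

We may assume that a poor type exists. Poor types are close, and close types are live. A \emph{test} is either an axis, passed by the types containing it, or a $4$-set, passed by its subsets. Since $y$ is spread, the types passing a test have weight at most $1$. So \eqref{eq:hall} follows if we find two tests, possibly equal, such that each poor type passes both and each close type passes at least one.

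A poor type is not good with itself, so by (G2) it has at most four elements.

\paragraph{Case 1: some $4$-set $X$ is poor.} By (G2), $\cl(X)=X$. Let $K\not\subseteq X$ be close. By (G1), $K$ has exactly one element outside $X$. This element is not in $\cl(X)$, so it is not the head of $K$. Then $e_K\in X$, and (G2) gives a contradiction. Use the test $X$ twice.

\medskip
In the remaining cases all poor types are triples. The two criteria then give:
\begin{itemize}
\item[$(*)$] A close type $K$ meets every poor triple $J$. If they share exactly one element, then $K$ is a triple, and this element is the head of neither.
\end{itemize}

\paragraph{Case 2: two poor triples share exactly one element $v$.} By $(*)$ they are $J=\{v,j,e_J\}$ and $L=\{v,l,e_L\}$. Suppose that a close type $K$ misses $v$. By $(*)$ it contains $j$ and $l$. So both $\cl(K\cup J)$ and $\cl(K\cup L)$ contain the five elements of $J\cup L$. By (G1), $K\subseteq J\cup L$. The head of $K$ thus lies in $J$ or in $L$, contradicting (G2). Use the test $v$ twice.

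\paragraph{Case 3: there is just one poor triple.} Use its two elements other than the head. By $(*)$, every close type contains one of them.

\paragraph{Case 4: there are several poor triples, all containing a pair $\{v,v'\}$.} Let $J=\{v,v',j\}$ and $L=\{v,v',l\}$ be two of them. Suppose that a close type $K$ misses both $v$ and $v'$. By $(*)$, $K=\{j,l,e_K\}$ and $e_J\in\{v,v'\}$. Then $\cl(J\cup L)$ contains $e_K$ as a fifth element, and $e_J\in L$. So $J,L$ is a good pair by (G2), which is impossible. Use the tests $v$ and $v'$.

\paragraph{Case 5: none of the above.} The poor triples pairwise share two elements but have no common pair. Hence they are three or four of the triples in a $4$-set $X$. The head of any one of them lies in another, so (G2) gives $\cl(X)=X$.

We claim that there is no close $K\not\subseteq X$ such that $X\setminus i$ is poor for every $i\in K\cap X$. If $|K\cap X|\le1$, such a $K$ misses a poor triple, contradicting $(*)$. Otherwise choose $i\in K\cap X$ with $i\ne e_K$, and let $J=X\setminus i$. Then $K\cup J=K\cup X$. As in Case 1, $K$ has exactly one element outside $X$, and this element is not its head. So $e_K\in J$, contradicting (G2). This proves the claim.

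If all four triples of $X$ are poor, the claim shows that every close type lies in $X$, and we use the test $X$ twice. If three are poor, they share an element $v$. By the claim, every close type lies in $X$ or contains $v$, and we use the tests $X$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Apply Theorem~\ref{thm:rec} to the one-entry scheme, with $\kappa=3/2$ for $d=5$ and $\kappa=2$ for $d=7$. Lemmas~\ref{lem:five} and~\ref{lem:seven} give soundness.
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We work on an integer grid, where the hypervolume counts the grid points covered by \emph{anchored boxes} $\{x:x\le p\}$. Let $d=2k+s$, with $s\in\{1,2\}$. We shall encode tuples $(c_1,\dots,c_k,z_1,\dots,z_s)$, where $c_i\in[N_i]$ and $z_j\in[N]$.

\paragraph{The encoding.} Each $z_j$ has its own axis. Each $c_i$ has two axes, with lexicographically ordered coordinates $(c_i,v_{i1})$ and $(c_i',v_{i2})$ in $[N_i]\times[N]$. When $s=1$ we omit $v_{i2}$. A point is \emph{consistent} if
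\[ c_i+c_i'=N_i+1\quad\text{and}\quad v_{ij}+z_j=N+1\qquad\text{for all }i\le k,\ j\le s. \]
Consistent points correspond bijectively to tuples. On points with $c_i+c_i'=N_i+1$, the condition ``$c_i=\gamma$, $v_{i1}\le\nu_1$ and $v_{i2}\le\nu_2$'' defines an anchored box. Namely, it is equivalent to
\[ (c_i,v_{i1})\le(\gamma,\nu_1)\quad\text{and}\quad(c_i',v_{i2})\le(N_i+1-\gamma,\nu_2). \]
On consistent points, $z_j=\zeta$ is equivalent to the two conditions $z_j\le\zeta$ and $v_{ij}\le N+1-\zeta$. Therefore a single anchored box forbids any given partial assignment of the tuple that assigns at least one $c_i$.

To enforce consistency, replace each equation by the identity
\[ \mathbf{1}[A+B=T]=\mathbf{1}[A+B>T-1]-\mathbf{1}[A+B>T]. \]
For the equation in $c_i$, each inequality amounts to avoiding $\Oh(N_i)$ anchored boxes. For the equation in $v_{ij}$, it amounts to avoiding $\Oh(N_iN)$ anchored boxes, on the points that satisfy the equation in $c_i$. Multiply out these identities. The number of tuples avoiding $F$ forbidden partial assignments becomes a signed sum of $\Oh(1)$ counts of uncovered points. Each is a hypervolume computation with $n=\Oh(F+N\max_iN_i)$.

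\paragraph{Odd dimensions.} Let $G$ be a graph on $[N]$. Take $s=1$ and all $N_i=N$. Forbid all non-adjacent values, including equal ones, for each pair $(c_i,c_j)$ and each pair $(c_i,z_1)$. This counts ordered $(k+1)$-cliques, with $n=\Oh(N^2)$. Time $\Oh(n^{(d+1)/4-\varepsilon})$ would give $\Oh(N^{k+1-2\varepsilon}+N^2)$ for the clique problem.

\paragraph{Dimension six.} Take $k=s=2$, $N_1=N$ and $N_2=N^2$, and view $c_2$ as a pair of vertices. Forbid all values of $(c_1,z_1,z_2)$, $(c_1,c_2)$, $(c_2,z_1)$ and $(c_2,z_2)$ that are not triangles. This counts ordered $5$-cliques, with $n=\Oh(N^3)$. Time $\Oh(n^{5/3-\varepsilon})$ would give $\Oh(N^{5-3\varepsilon}+N^3)$.
\end{proof}

\section{A Sub-Quadratic Algorithm for $d=6$}\label{sec:six}

In six dimensions, the one-entry scheme is not sound for any $\kappa<2$. The obstacle is that two disjoint triples of axes may behave independently, so that their costs multiply. A pattern-tree evaluates its parts separately, and their costs add. We therefore stop the recursion once few types are left.

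\subsection{Patterns on Four Lists}

Consider four lists of at most $M$ weighted items. Each item has $\Oh(1)$ non-negative integer fields of magnitude $\Oh(M)$. A \emph{pattern} is a set of $\Oh(1)$ strict inequalities between fields of items from different lists. Its \emph{count} is the sum of the products of the weights, over all quadruples that take one item from each list and satisfy the inequalities.

A two-vertex pattern-tree \cite{BL24} computes the count in time $\Ot(M^2)$. It stores the pairs from two of the lists in a rectangle-tree, and queries this tree with each pair from the other two. We make both vertices sparse by separating heavy and light values, as in \cite{AYZ97}. Chan \cite{Cha23} gives related sub-quadratic algorithms for detecting four-vertex subgraphs of box intersection graphs.

\begin{lemma}\label{lem:four}
The count of a pattern on four lists can be computed in time $\Ot(M^{7/4})$.
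\end{lemma}
\begin{proof}
For each inequality, split into cases according to the first bit at which its two sides differ. In each case, the inequality says that two binary prefixes are equal, and imposes a condition on each of the two items separately. There are $\log^{\Oh(1)}M$ cases altogether.

Fix one case, and view the lists $A,B,C,D$ as the vertices of $K_4$. Each item has one \emph{key} for each of its three edges, formed by concatenating the relevant prefixes. We must count the quadruples that agree on all six keys. Merge the items of a list that have the same three keys, adding their weights.

A value of a key is \emph{heavy} if it occurs more than $M^{3/4}$ times in one of its two lists, and \emph{light} otherwise. Each key has $\Oh(M^{1/4})$ heavy values. Split into $2^6$ further cases, according to which edges carry heavy values.

Suppose first that the heavy edges contain a triangle. Enumerate its three keys and an item of the fourth list, in $\Oh(M^{7/4})$ ways. This fixes all six keys, and we look up the other three items.

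Otherwise we find two disjoint edges, each with only $\Oh(M^{7/4})$ pairs of items agreeing on its key. Any light edge has this property, so we are done if some perfect matching is light. If none is, choose a heavy edge from each of the three perfect matchings. These edges meet pairwise and do not form a triangle, so they form a star, say at $A$. The edge $CD$ is light, as there is no heavy triangle. The edge $AB$ also qualifies: each item of $B$ agrees with only $\Oh(M^{1/2})$ items of $A$, because the other two keys of $A$ are heavy.

Now evaluate the pattern-tree whose vertices are these two edges. Index the agreeing pairs of the first edge by their four remaining keys, and query this index with each agreeing pair of the second edge.
\end{proof}

\begin{lemma}\label{lem:terminal}
Consider an instance of size $s$ whose orthants have at most four distinct types, all of them triples. It can be evaluated in time $\Ot(s^{7/4})$.
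\end{lemma}
\begin{proof}
The region avoiding all orthants of one type can be partitioned into $\Oh(s)$ boxes in time $\Ot(s)$, by the usual sweep. Process the orthants in increasing order of their third threshold, and maintain the uncovered planar staircase. An orthant that deletes $j$ corners removes a region made of $\Oh(j+1)$ rectangles, and it creates $\Oh(1)$ corners. Each removed rectangle, and each rectangle of the final staircase, gives one box.

We obtain four lists of boxes, using the whole grid as a one-item list if there are fewer than four types. The value is the sum, over all quadruples of boxes, of the sum of $f$ over their intersection. Treat the endpoints of the four boxes as variables. Membership of $x$ in the boxes is then a conjunction of comparisons. Eliminate $x_1,\dots,x_d$ by Lemma~\ref{lem:elim}. This leaves $\Oh(1)$ basic functions of the endpoints. The sum of each over all quadruples is the count of a pattern on four lists, so Lemma~\ref{lem:four} applies.
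\end{proof}

\subsection{Weightings on Many Types}

\begin{lemma}\label{lem:six}
There is a $\delta\in(0,1/20]$ with the following property. Let $y$ be a spread weighting on $[6]$ of total weight $2-\delta$. Suppose that for any four triples, the other types have total weight at least $1/25$. Then $y\cdot g\ge H$ for every signature on $[6]$.
\end{lemma}
\begin{proof}
Suppose not, and take counterexamples with $\delta\to0$. Pass to a subsequence with the same dead types and heads, along which $y$ and $h$ converge. The limit is a signature together with a weighting of total weight $2$, such that $y\cdot g\le H$ and all loads are at most $1$. Its support is not contained in any set of four triples. The loads add up to $\sum_Sy_S|S|\ge6$. So the support consists of triples, and every load equals $1$.

Order the axes arbitrarily, and let $w_i$ be the value of $h$ at $i$, conditioned on the earlier axes. Then $\sum_iw_i=H$, and $\sum_{i\in J}w_i\le h(J)\le g_J$ for each $J$. Averaging with $y$ shows that both inequalities are tight for every $J$ in the support. In particular, $J$ is live and $h(e_J)=1$. Choosing an order in which the complement $\bar J$ comes first, we also get
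\begin{equation}\label{eq:sep}
h(J)+h(\bar J)=H.
\end{equation}

Let the \emph{core} of $J$ be $A(J)=\{i\in J:h(i)>0\}$. It contains $e_J$. It contains at least one more element, since $e_J\in\cl(J\setminus e_J)$.

Let $K\ne J$ be another triple of the support, and suppose that it meets $A(J)$. By \eqref{eq:sep} for $K$ and submodularity, $h(J)=h(J\cap K)+h(J\setminus K)$. One of these two parts is a single element $i$. Then \eqref{eq:sep} for $J$ gives
\[ H=h(\bar J)+h(J\setminus i)+h(i)\ge h([6]\setminus i)+h(i)=H+h(i), \]
so $h(i)=0$. As $K$ meets $A(J)$, the single element must be $J\setminus K$. Hence $A(J)\subseteq A(K)$, and by symmetry the two cores are equal.

It follows that distinct cores are disjoint. The triples with a given core are exactly those through any one of its elements, so their weight is $1$. There are thus two cores, and at most two axes lie outside them. Every triple of the support is either a core, or a core together with one of these axes. So the support has at most four triples, a contradiction.
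\end{proof}

\subsection{Algorithm for $d=6$}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Take $\delta$ from Lemma~\ref{lem:six}. Use the scheme with $t=6$ and exponents
\[ \theta_1=9/5-\delta,\qquad\theta_2=\dots=\theta_6=1/25, \]
whose sum is $2-\delta$. Let $\mathcal{Y}$ consist of the tuples whose last five entries either are five distinct triples, or include a type of size at least $4$. Both closure properties hold.

For any four triples, each tuple of $\mathcal{Y}$ has an entry that is not among them. So every convex combination of the weightings puts weight at least $1/25$ outside these triples. By Lemma~\ref{lem:six}, the scheme is sound. A terminal instance has orthants of at most four types, all of them triples. Lemma~\ref{lem:terminal} evaluates it in time $\Ot(s^{7/4})$, and $7/4\le\theta_1$. Theorem~\ref{thm:rec} completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}

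We leave the following questions open.

\begin{enumerate}
\item \textbf{The exponent for $d=6$.} Our bounds do not match in this dimension. The constant $\delta$ comes from a compactness argument, and we have not estimated it. Is $5/3$ the right exponent?

\item \textbf{Odd dimensions.} The lower bound $(d+1)/4$ is attained for $d=5$ and $d=7$. Is it attained for $d=9$?

\item \textbf{Matrix multiplication.} Theorem~\ref{thm:lower} does not exclude faster algebraic algorithms. For $d=5$, its reduction shows that any exponent $\gamma$ gives triangle counting in time $\Oh(N^{2\gamma})$. Conversely, can fast triangle counting bring $\gamma$ below $3/2$?

\item \textbf{Lower-order factors.} The $n^{o(1)}$ factors in our bounds are $2^{\Oh(\log^{2/3}n\,\log\log n)}$, with large hidden constants. Can they be made poly-logarithmic?
\end{enumerate}

\end{document}
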